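\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremUN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\wH}{\widehat{H}}

\title{Approximate Aggregation over Arbitrary Finite Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study committees that vote separately on several issues, each with finitely many possible answers, when only some combinations of answers are consistent. Alekseev and Filmus conjectured that for every such agenda, a mechanism that is rarely inconsistent is close to one that is never inconsistent, with bounds that do not depend on the number of voters. They proved this for binary issues and for a class of `flexible' agendas.

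We prove the statement for every finite agenda and every distribution of full support, under a weaker notion of closeness: the outcome, observed together with the opinions of any bounded coalition, has almost the same distribution in the two mechanisms. The exact mechanism is obtained from the given one by fixing some voters and merging the others into a bounded number of blocs. All bounds are explicit.

As consequences we get a supersaturation theorem for tensor powers of arbitrary partite hypergraphs, and the conjecture in its original Hamming form whenever the exact mechanisms are described by juntas. The Hamming form for all agendas remains open. We also show that, with three answers per issue, both forms become false if issues that shared an aggregation rule must continue to share one.
\end{abstract}

\noindent{\bf Keywords:} approximate polymorphisms, non-binary aggregation, combinatorial subspaces, supersaturation, computational social choice

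\section{Introduction}
\subsection{Aggregation of Non-Binary Judgements}
Suppose a committee has to divide two units of money among three projects. Every member proposes a division, and each project receives the median of the amounts proposed for it. If the three members propose $(2,0,0)$, $(0,2,0)$ and $(0,0,2)$, every project receives nothing. All the proposals spend the budget, and the decision does not.

In general there are $m$ issues and a set $\X$ of admissible combinations of answers, called the {\bf agenda}. Each of $n$ voters holds an opinion in $\X$. A mechanism is {\bf independent} if it decides each issue from the votes on that issue alone, and {\bf consistent} if its decision is always admissible. We call it {\bf exact} if it is both. In universal algebra the exact mechanisms are known as generalized, or multi-sorted, polymorphisms.

For many agendas all the exact mechanisms are unattractive. A designer might therefore accept a small probability of failure, hoping to obtain a better distribution of outcomes or to reduce the power of small coalitions. We show that a sufficiently small failure probability yields almost no such gain.

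\begin{theoremUN}
Fix a finite agenda and a distribution of full support from which the voters draw their opinions independently. For every $\epsilon>0$ and $L\geq0$ there is $\delta>0$ such that, for any number of voters, no mechanism $F$ has all three of the following properties:
\begin{itemize}
\item $F$ agrees with an independent mechanism with probability at least $1-\delta$.
\item $F$ reaches an admissible decision with probability at least $1-\delta$.
\item $F$ can be distinguished from each exact mechanism, with advantage more than $\epsilon$, by observing the decision and the opinions of some $L$ voters.
\end{itemize}
\end{theoremUN}

\subsection{Approximate Aggregation}
Chase, Filmus, Minzer, Mossel and Saurabh \cite{CFMMS} asked whether stability theorems for binary issues extend to larger alphabets, where a classification of the exact mechanisms is out of reach. Alekseev and Filmus \cite{AF} conjectured that they extend to every finite agenda; see also \cite{Fil1}. Their conjecture asks for an exact mechanism that returns the same decision as $F$ on most profiles.

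The theorem above establishes, for all agendas, what the conjecture predicts about outcome probabilities and bounded coalitions. It does not prove the conjecture itself in general. It does prove it when each exact mechanism is essentially kept consistent by a bounded coalition (Theorem \ref{thm:hamming}).

Alekseev and Filmus also ask, for binary issues, whether two issues with the same marginal distribution and the same aggregation rule can be given the same rule in the exact mechanism. We show that this guarantee fails once an issue has three answers (Theorem \ref{thm:abstain}).

\subsection{Connection to Supersaturation}
An agenda is an $m$-partite hypergraph, and the profiles are the edges of its $n$th tensor power. Choose a set of vertices in each of the $m$ parts. Our theorem implies that if these sets span few edges, then some sets of nearly the same densities span no edge (Corollary \ref{cor:super}). For a large class of graphs this follows from the removal lemma of Friedgut and Regev \cite{FR}. Here the hypergraph is arbitrary, and no connectivity is assumed.

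\subsection{Connection to Non-Interactive Simulation}
In non-interactive simulation, two parties apply functions to correlated strings in order to produce a given joint distribution. Ghazi, Kamath and Sudan \cite{GKS}, De, Mossel and Neeman \cite{DMN}, and Ghazi, Kamath and Raghavendra \cite{GKR} bounded the length of the strings that is needed, and Wang \cite{Wang} recently gave polynomial bounds. Our theorem also reduces the number of coordinates while nearly preserving a joint distribution. The additional requirement is that all the forbidden outcomes must end up with probability exactly zero.

\subsection{Techniques}
A mechanism that depends on boundedly many voters fails either never or with probability bounded away from zero. This granularity argument was used by Nehama \cite{Nehama} for conjunction agendas, and later in \cite{CFMMS}. In those settings the given mechanism is close to a junta. In ours it may be far from every junta, so we construct a small mechanism inside it.

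Fixing voters does not suffice. Consider the three-valued rule that reports whether a vote margin is below $-\sqrt n$, above $\sqrt n$, or in between. For large $n$, it takes at most two values once all but boundedly many voters are fixed. We therefore also merge voters into blocs that vote together. Fixing creates negative correlation between voters of similar influence, merging creates positive correlation, and we make the two cancel.

The profiles that remain form a combinatorial subspace, as in the density Hales--Jewett theorem \cite{Polymath}. The idea of lowering the dimension while holding finitely many expectations in place is familiar from localization in convex geometry \cite{LS,Eldan}. Our proof of the main theorem uses only Parseval's identity, Stirling's formula and elementary probability.

Section \ref{sec:model} gives the model and Section \ref{sec:examples} some examples. Section \ref{sec:known} reviews earlier work. Section \ref{sec:results} states the results, Section \ref{sec:sketch} outlines the proof, and Section \ref{sec:summary} lists open questions. The appendices contain the complete proofs.

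\section{The Model}\label{sec:model}
We use the abstract model of \cite{RF,DH}, and allow decisions to range over different alphabets than opinions. Issue $j\in[m]$ has a finite set $\Sigma^j$ of answers and a finite set $\Gamma^j$ of decisions. We are given non-empty sets
\[
\X\subseteq\Sigma^1\times\dots\times\Sigma^m,\qquad
\Y\subseteq\Gamma=\Gamma^1\times\dots\times\Gamma^m
\]
of admissible opinions and admissible decisions. The classical case is $\Y=\X$. We assume $|\X|\geq2$, since otherwise everything below is trivial.

A {\bf profile} is $X=(X_1,\dots,X_n)\in\X^n$. We write $X^j$ for the votes on issue $j$ and $X_S$ for the opinions of a coalition $S\subseteq[n]$. The opinions are drawn independently from a distribution $\mu$ whose support is $\X$. Powers of $\mu$ are also denoted by $\mu$ when the index set is clear.

A {\bf mechanism} is a function $F:\X^n\to\Gamma$. It is {\bf independent} if $F(X)=(f^1(X^1),\dots,f^m(X^m))$ for some functions $f^j:(\Sigma^j)^n\to\Gamma^j$, and then we write $F=\langle f^1,\dots,f^m\rangle$. It is {\bf consistent} if all its values lie in $\Y$, and {\bf exact} if it is independent and consistent.

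\begin{definition}[Distances]
The Hamming distance is $d(F,G)=\Pr[F(X)\neq G(X)]$. For an integer $L\geq0$, the {\bf coalition distance} is
\[
d_L(F,G)=\max_{|S|\leq L}\ \mathrm{TV}\big((X_S,F(X)),\,(X_S,G(X))\big),
\]
where $\mathrm{TV}$ is the total variation distance between the two distributions.
\end{definition}

Thus $d_0$ compares the distributions of the decisions, and $d_0\leq d_1\leq\dots\leq d_n=d$.

\begin{definition}[Approximate mechanisms]
$F$ is {\bf $\delta$-consistent} if $\Pr[F(X)\notin\Y]\leq\delta$. It is {\bf $\delta$-independent} if $d(F,F_0)\leq\delta$ for some independent $F_0$.
\end{definition}

\subsection{Substitutions}
Let $\Omega$ be a finite set with a distribution $\mu$ of full support. Put $q=|\Omega|\geq2$ and $p=\min_b\mu(b)$. In the applications $\Omega=\X$.

A {\bf substitution} $\varphi$ on a finite set $V$ of variables assigns to each $i\in V$ either a constant from $\Omega$ or a variable from a set $W$. Every $w\in W$ is used, and the variables assigned to $w$ form its {\bf bloc}. An assignment $u\in\Omega^W$ then determines a point $\varphi(u)\in\Omega^V$. For a function $H$ on $\Omega^V$ and a set $Z\subseteq\Omega^V$ we write
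\[
H^\varphi(u)=H(\varphi(u)),\qquad Z^\varphi=\{u\in\Omega^W:\varphi(u)\in Z\}.
\]
We say that $\varphi$ {\bf keeps} $J\subseteq V$ if $J\subseteq W$ and the bloc of each $i\in J$ is $\{i\}$. A composition of substitutions that keep $J$ is a substitution that keeps $J$.

When $V=[n]$, we name each bloc after one of its members, so that $W\subseteq[n]$. The mechanism $X\mapsto F(\varphi(X_W))$ is called a {\bf minor} of $F$ with $|W|$ blocs. A minor of an independent mechanism is independent, because the votes on issue $j$ in $\varphi(X_W)$ are determined by $X^j$.

\subsection{Fourier Coefficients}
Fix an orthonormal basis $\chi_0=1,\chi_1,\dots,\chi_{q-1}$ of $L^2(\Omega,\mu)$. For $\beta\in\{0,\dots,q-1\}^V$ put $\chi_\beta(x)=\prod_i\chi_{\beta_i}(x_i)$. The {\bf degree} $|\beta|$ is the size of the support of $\beta$. A function $H:\Omega^V\to\R^D$ has coefficients $\wH(\beta)=\E[H\chi_\beta]\in\R^D$. Norms of vectors are Euclidean. We call $H$ {\bf bounded} if $\|H(x)\|\leq1$ for all $x$. In that case $\sum_\beta\|\wH(\beta)\|^2\leq1$.

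\section{Agenda Examples}\label{sec:examples}
\subsection{Budget Agendas}
Here $\X$ consists of the vectors of $m$ non-negative integers with a given sum. Changing a single answer always destroys admissibility. If the decisions are residues with a prescribed sum, then adding up the votes on each issue, with a suitable shift, is an exact mechanism. Such mechanisms are far from every junta.

\subsection{Overlapping Agendas}
An opinion is a vector in $\{0,1\}^m$, and issue $j$ reports all its entries except the $j$th. Let $\mu$ be uniform, let the decisions be bits, and forbid only the decision $(1,\dots,1)$. An independent mechanism is then an $m$-partite $(m-1)$-uniform hypergraph, and its failures are its simplices. For this pair the Hamming form of the conjecture is a partite version of the hypergraph removal lemma \cite{Gowers,RNSSK}.

\subsection{The Abstention Agenda}\label{sec:abstain}
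Let $\Sigma=\{0,1,*\}$, where $*$ means abstention, and put $\bar0=1$, $\bar1=0$, $\bar*=*$. Define
\[
\X=\Y=\{(a,\bar a,b,c,e)\in\Sigma^5:\ \text{an even number of $a,b,c,e$ equal $*$}\}.
\]
To sample from $\mu$, choose a uniformly random even subset of the four positions $a,b,c,e$ to be abstentions, and fill the others with independent fair bits. This distribution has full support. All five issues have the marginal distribution $(\frac14,\frac14,\frac12)$.

\section{Motivation \& Known Results}\label{sec:known}
There are two reasons to study the coalition distance.
\begin{itemize}
\item Quantitative impossibility theorems usually assume that some decisions occur with noticeable probability, and that no voter or small coalition controls the decision. Both assumptions are stable under small changes in $d_L$.
\item Closeness in $d_L$ is necessary for closeness in $d$. A counterexample to the conjecture might have been sought in an outcome distribution that only approximate mechanisms can approach. Our theorem excludes this for every agenda.
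\end{itemize}

Earlier results concern the Hamming distance and particular agendas. They include linearity testing \cite{BLR} and the quantitative Arrow theorems of Kalai, Mossel and Keller \cite{Kalai,Mossel,Keller}. Nehama \cite{Nehama} treated conjunction agendas with $\delta$ depending on $n$, and Filmus, Lifshitz, Minzer and Mossel \cite{FLMM} removed this dependence. Chase et al.\ \cite{CFMMS} treated all binary agendas in which one issue is a function of otherwise unconstrained issues. The most general result we know is the following.

\begin{theoremUN}[\cite{AF}]
Let $\Y=\X\subseteq\Sigma^m$. Suppose that $|\Sigma|=2$, or that $\X$ is flexible: for every $j$, some opinion remains in $\X$ under every change of its $j$th answer. Then for every $\mu$ and $\epsilon>0$ there is $\delta>0$ such that every independent $\delta$-consistent mechanism $F$ satisfies $d(F,G)\leq\epsilon$ for some exact $G$.
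\end{theoremUN}

Filmus \cite{Fil1} adds the agenda of permutations, which is not flexible, under a symmetry assumption on $\mu$. Our main theorem makes no assumption on $\X$ or $\Y$, and none on $\mu$ beyond full support.

\section{Main Results}\label{sec:results}
\begin{theorem}\label{thm:main}
For all $\X,\Y,\mu$, every $L\geq0$ and every $\epsilon\in(0,1]$ there is an integer $K\geq1/\epsilon$ such that the following holds with $\delta=\frac12e^{-K}$, for every $n$. Every $\delta$-independent and $\delta$-consistent mechanism $F$ has a minor $G$ with at most $K$ blocs such that
\[
G\text{ is exact}\qquad\text{and}\qquad d_L(F,G)\leq\epsilon .
\]
One can take $K\leq(2/\epsilon)^C$ when $L=0$, and $K\leq(2/\epsilon)^{C/\epsilon^2}$ in general. The constant $C$ depends only on $\mu$, $|\Gamma|$ and $L$.
\end{theorem}

In particular, the outcome distributions of approximate mechanisms, for all $n$ together, lie within $\epsilon$ of a finite list. The list is obtained by enumerating the exact mechanisms on polynomially many voters in $1/\epsilon$. Binary decisions give the following supersaturation theorem.

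\begin{corollary}\label{cor:super}
For all $\X$ and $\mu$ there is $C$ such that the following holds for all $n$ and $\epsilon\in(0,1]$. If sets $A^j\subseteq(\Sigma^j)^n$ satisfy
\[
\Pr[X^1\in A^1,\dots,X^m\in A^m]\leq\tfrac12\exp\big(-(2/\epsilon)^C\big),
\]
then there are sets $B^j\subseteq(\Sigma^j)^n$ with $|\Pr[X^j\in B^j]-\Pr[X^j\in A^j]|\leq\epsilon$ for all $j$, such that no profile has $X^j\in B^j$ for all $j$.
\end{corollary}

For the Hamming distance we need one more notion. A {\bf certificate} on a coalition $S$ assigns a non-empty list $C^j(y)\subseteq\Gamma^j$ to every issue $j$ and every $y\in(\Sigma^j)^S$, so that
\[
C^1(X_S^1)\times\dots\times C^m(X_S^m)\subseteq\Y\qquad\text{for every profile }X.
\]
Its size is $|S|$. A mechanism {\bf obeys it up to $\epsilon$} if its decision lies in this product with probability at least $1-\epsilon$. An exact mechanism that depends only on $S$ obeys a certificate with singleton lists. Larger lists allow some issues to be decided arbitrarily.

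\begin{theorem}\label{thm:hamming}
Let $\mathcal C$ be a family of certificates of size at most $L$, and suppose that every exact mechanism on $n$ voters obeys a member of $\mathcal C$ up to $\epsilon$. Let $\delta$ be as in Theorem \ref{thm:main}. Then every $\delta$-independent and $\delta$-consistent mechanism $F$ on $n$ voters obeys a member of $\mathcal C$ up to $2\epsilon$, and $d(F,G)\leq3\epsilon$ for some exact $G$.
\end{theorem}

Hence the conjecture of Alekseev and Filmus holds whenever this hypothesis can be met for every $\epsilon$ with $L$ independent of $n$. The hypothesis concerns exact mechanisms only. For example, it holds with $L=1$ for all the box-trivial pairs of Filmus \cite{Fil2}. These are the pairs for which every exact mechanism is a dictatorship or satisfies $\prod_j\mathrm{Im}(f^j)\subseteq\Y$.

In Theorem \ref{thm:main} the minor may use different rules on different issues, even when $F$ uses a single rule. This cannot be avoided.

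\begin{theorem}\label{thm:abstain}
For the abstention agenda and every $n$ there is $f:\Sigma^n\to\Sigma$ such that $F=\langle f,f,f,f,f\rangle$ is $2^{2-n}$-consistent, while every exact $G=\langle g^1,\dots,g^5\rangle$ with $g^1=g^2$ has $d_0(F,G)\geq\frac12-2^{-n}$.
\end{theorem}

\section{Proof Sketch of the Main Theorem}\label{sec:sketch}
The proof has three layers: a theorem on subspaces, a lemma that removes a fraction of the variables, and a lemma on random blocs. None of them refers to issues, which is why the structure of the agenda plays no role.

\subsection{Subspaces That Avoid a Small Set}
Fix $(\Omega,\mu)$, integers $D\geq1$ and $L,h\geq0$, and $\tau\in(0,1]$. Put
\begin{equation}\label{eq:par}
a=\begin{cases}1&L=0,\\ \lfloor4/\tau^2\rfloor&L\geq1,\end{cases}
\qquad \ell=aqD,\qquad B_0=\lceil C_0(h+1)\tau^{-8}\rceil,\qquad K=B_0^{225\ell},
\end{equation}
where $C_0=C_0(\mu,D,L)$ is a sufficiently large constant.

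\begin{theorem}\label{thm:subspace}
Let $H:\Omega^V\to\R^D$ be bounded, with $\|\wH(\beta)\|\leq\tau$ whenever $|\beta|\leq L$. Let $J\subseteq V$ have size at most $h$, and let $Z\subseteq\Omega^V$ have measure at most $e^{-K}$. Then some substitution $\varphi$ that keeps $J$ and has at most $K$ blocs satisfies
\[
Z^\varphi=\emptyset\qquad\text{and}\qquad\|\widehat{H^\varphi}(\beta)\|\leq2\tau\quad\text{whenever }|\beta|\leq L.
\]
\end{theorem}

To deduce Theorem \ref{thm:main}, we take $Z$ to be the set of failures and $J$ the set of voters that appear in large low-degree coefficients of $F$. The function $H$ is the part of $F$ that $J$ does not explain.

\subsection{Removing a Fraction of the Variables}
We measure the damage done by a substitution with the potential
\[
\Psi(H)=\sum_{|\beta|\leq L}\psi(\wH(\beta)),\qquad\psi(z)=\max(\|z\|-\tau,0)^2 .
\]

\begin{lemma}\label{lem:step}
Let $B\geq B_0$ be an integer and put $M=B^{5\ell}$. Let $H:\Omega^V\to\R^D$ be bounded, where $k=|V|\geq M^{40}$, and let $J\subseteq V$ have size at most $h$. There is a random substitution $\varphi$ that keeps $J$, whose number of blocs is determined by $k$ and $B$ and is at most $(1-\frac1{8M})k$, such that
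\begin{enumerate}
\item[(i)] $\E\Psi(H^\varphi)\leq\Psi(H)+\frac1{BM}$;
\item[(ii)] $\E\mu(Z^\varphi)\leq(1+M^{-2})\mu(Z)+e^{-M^2}$ for every $Z\subseteq\Omega^V$;
\item[(iii)] $\E\mu(Z^\varphi)\leq e^{M^{14}}\mu(Z)$ for every $Z\subseteq\Omega^V$.
\end{enumerate}
\end{lemma}

\noindent{\bf Technique:} Only boundedly many coefficients have norm above $\tau/2$. By the pigeonhole principle, many variables have almost the same first-order effect on these coefficients. We substitute into a small random set of such variables. The constants appear in almost the proportions $\mu$, so their first-order effects cancel. Higher-order effects are quadratic in the fraction of variables removed, and so remain small when summed over all the steps.

Both bounds on $Z$ are needed. Bound (ii) can be used over arbitrarily many steps, but it adds an error that would be too large in the last steps. There we use (iii), which has no additive term.

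\subsection{Random Blocs}
Consider two fair bits. With probability $\frac12$ merge them, and otherwise fix them to $(0,1)$ or $(1,0)$ at random. The resulting pair is uniformly distributed, and its expected sum is $1$ under each of the three substitutions. The next lemma gives an approximate version of this for every $\mu$.

\begin{lemma}\label{lem:blocs}
Let $R\geq R_0(\mu)$, $r=R^6$ and $s\geq r$ be integers, and let $T$ be a set of $N=rs^2$ variables. There is a random substitution $\varphi$ on $T$, with $r$ blocs of size $s$, that has the following properties. Here $\nu$ is the distribution of $\varphi(u)$ when $u\sim\mu^r$ is independent of $\varphi$.
\begin{enumerate}
\item[(a)] The number $c_b$ of variables fixed to $b\in\Omega$ always satisfies $|c_b-(N-rs)\mu(b)|\leq qs$.
\item[(b)] Outside a set of $\nu$-measure at most $e^{-R}$, we have $\nu(x)\leq(1+1/R)\mu^T(x)$. In particular $\mathrm{TV}(\nu,\mu^T)\leq2/R$.
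\item[(c)] For every $x$, we have $\nu(x)\leq e^{R^7}\mu^T(x)$.
\end{enumerate}
\end{lemma}

\section{Summary and Future Work}\label{sec:summary}
For every finite agenda, an almost exact mechanism has an exact minor of bounded size with nearly the same outcome distribution and nearly the same dependence on every bounded coalition. As a result, descriptions of the exact mechanisms by bounded certificates carry over to the approximate ones.

The main open problem is the Hamming form of the conjecture for arbitrary agendas. Our exact mechanism is a junta, so it cannot be close in Hamming distance to a mechanism such as a sum of all the votes. A second question is whether $\delta$ can be taken polynomial in $\epsilon$ when $L=0$. Finally, Theorem \ref{thm:abstain} uses three answers, and we have not addressed the corresponding question of \cite{AF} for binary issues.

\appendix
\section{Proofs -- Main Results}
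\subsection{Theorem \ref{thm:main}}
\begin{proof}
Take $\Omega=\X$, $D=|\Gamma|$, $\tau=\epsilon/(3\sqrt{Dq^L})$ and $h=\lfloor L/\tau^2\rfloor$. Define $K$ by \eqref{eq:par}. The stated bounds on $K$ follow directly from this definition.

Let $\bF(X)\in\R^\Gamma$ be the indicator vector of the decision $F(X)$. Let $J$ be the union of the supports of all $\beta$ with $|\beta|\leq L$ and $\|\widehat\bF(\beta)\|>\tau$. By Parseval's identity $|J|\leq h$. Put
\[
\bF_J=\E[\bF\mid X_J],\qquad H=\tfrac12(\bF-\bF_J).
\]
The function $H$ is bounded. Its coefficient at $\beta$ is $0$ if the support of $\beta$ lies in $J$, and $\frac12\widehat\bF(\beta)$ otherwise. Hence $\|\wH(\beta)\|\leq\tau$ whenever $|\beta|\leq L$.

Let $F_0$ be independent with $d(F,F_0)\leq\delta$, and put
\[
Z=\{X:\ F(X)\notin\Y\ \text{ or }\ F(X)\neq F_0(X)\}.
\]
Then $\mu(Z)\leq2\delta=e^{-K}$. Let $\varphi$ be given by Theorem \ref{thm:subspace}, and let $G$ be the corresponding minor of $F$. Since $Z^\varphi$ is empty, $G$ is consistent and coincides with the same minor of $F_0$. So $G$ is exact.

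Let $\bG$ be the indicator vector of $G$, and regard $H^\varphi$ as a function of $X$ that depends only on $X_W$. As $\varphi$ keeps $J$, we have $\bG=\bF_J+2H^\varphi$. Therefore every coefficient of $\bG-\bF=2(H^\varphi-H)$ of degree at most $L$ has norm at most $6\tau$. For $|S|\leq L$, Cauchy--Schwarz and Parseval give
\[
\mathrm{TV}\big((X_S,F(X)),(X_S,G(X))\big)
=\tfrac12\E\big\|\E[\bG-\bF\mid X_S]\big\|_1
\leq\tfrac12\sqrt D\sqrt{q^L(6\tau)^2}=\epsilon.\qedhere
\]
\end{proof}

\subsection{Corollary \ref{cor:super}}
\begin{proof}
Take $\Gamma^j=\{0,1\}$ and $\Y=\Gamma\setminus\{(1,\dots,1)\}$, and let $f^j$ be the indicator of $A^j$. Theorem \ref{thm:main} with $L=0$ gives an exact mechanism $\langle g^1,\dots,g^m\rangle$ whose outcome distribution is within $\epsilon$ of that of $\langle f^1,\dots,f^m\rangle$. Take $B^j=(g^j)^{-1}(1)$.
\end{proof}

\subsection{Theorem \ref{thm:hamming}}
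\begin{proof}
Theorem \ref{thm:main} gives an exact $G'$ with $d_L(F,G')\leq\epsilon$. It obeys up to $\epsilon$ some certificate $(C^j)$ from $\mathcal C$, on a coalition $S$. Whether a decision lies in $\prod_jC^j(X_S^j)$ depends only on the decision and on $X_S$. Hence $F$ obeys this certificate up to $2\epsilon$.

Let $F_0=\langle f^1,\dots,f^m\rangle$ satisfy $d(F,F_0)\leq\delta$. Put $g^j(y)=f^j(y)$ if $f^j(y)\in C^j(y_S)$, and otherwise let $g^j(y)$ be any element of $C^j(y_S)$. Then $G=\langle g^1,\dots,g^m\rangle$ is exact. It agrees with $F$ on every profile where $F$ agrees with $F_0$ and obeys the certificate. So $d(F,G)\leq2\epsilon+\delta\leq3\epsilon$, where we used $K\geq1/\epsilon$.
\end{proof}

\section{Proofs -- Subspaces}
\subsection{Theorem \ref{thm:subspace}}
\begin{proof}
Put $B_{i+1}=B_i^{25}$ and $M_i=B_i^{5\ell}$ for $i\geq0$, so that $K=M_0^{45}$. Repeat the following step while the current number $k$ of variables is at least $M_0^{40}$. Take the largest $i$ with $k\geq M_i^{40}$, and apply Lemma \ref{lem:step} with $B=B_i$ to the current function. We say that this step belongs to phase $i$. Let $\varphi$ be the composition of all the substitutions. It keeps $J$ and has fewer than $M_0^{40}\leq K$ blocs.

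The sequence of values of $k$ is deterministic, and the phases occur in decreasing order. Phase $i$ starts with $k<M_{i+1}^{40}=M_i^{1000}$, and each of its steps multiplies $k$ by at most $e^{-1/(8M_i)}$. Its number of steps is therefore
\[
t_i\leq8000\,M_i\ln M_i .
\]

\emph{The coefficients.} Initially $\Psi(H)=0$. Applying part (i) of the lemma conditionally at every step gives
\[
\E\Psi(H^\varphi)\leq\sum_{i\geq0}\frac{t_i}{B_iM_i}
\leq40000\,\ell\sum_{i\geq0}\frac{\ln B_i}{B_i}
\leq80000\,\ell B_0^{-1/2}\leq\frac{\tau^2}3 .
\]
The last inequality holds for large $C_0$, since $\ell\leq4qD\tau^{-2}$ and $B_0^{-1/2}\leq C_0^{-1/2}\tau^4$. Thus $\Psi(H^\varphi)\leq\tau^2$ with probability at least $2/3$. In that case every coefficient of degree at most $L$ has norm at most $2\tau$.

\emph{The set $Z$.} For large $C_0$ we have
\[
\prod_{i\geq1}(1+M_i^{-2})^{t_i}\leq2,\qquad
\sum_{i\geq1}t_ie^{-M_i^2}\leq e^{-K},
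\]
because $M_1^2=M_0^{50}$. By part (ii), after all the phases $i\geq1$ the preimage of $Z$ has expected measure at most $2(\mu(Z)+e^{-K})\leq4e^{-K}$. By part (iii), phase $0$ multiplies this expectation by at most $\exp(t_0M_0^{14})\leq\exp(M_0^{16})$.

A non-empty subset of the final space has measure at least $p^{M_0^{40}}$. So for large $C_0$,
\[
\Pr[Z^\varphi\neq\emptyset]\leq4\exp\big(M_0^{16}+M_0^{40}\ln(1/p)-M_0^{45}\big)<\tfrac13 .
\]
Both conclusions therefore hold together with positive probability.
\end{proof}

\subsection{Lemma \ref{lem:step}}
\begin{proof}
Implied constants depend only on $\mu$ and $L$. Put
\[
R=M^2,\qquad r=R^6=M^{12},\qquad s=\big\lfloor\sqrt{k/(Mr)}\big\rfloor,\qquad N=rs^2,\qquad\kappa=\frac1{B^2M}.
\]
Since $k\geq M^{40}$, we have $s\geq r$ and $k/(4M)\leq N\leq k/M$. Also $1/R\leq\kappa$. For large $C_0$ we have $R\geq R_0(\mu)$, $B\geq9$ and $k\geq4(h+La)$.

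\medskip\noindent{\bf Step 1: choosing the variables.}
Call $\beta$ \emph{active} if $|\beta|\leq L$ and $\|\wH(\beta)\|>\tau/2$. The set $\cA$ of active indices has size at most $a$. Put
\[
I_i=\sum_{|\beta|\leq L+1,\ \beta_i\neq0}\|\wH(\beta)\|^2,\qquad\rho^2=\frac{4(L+1)}k .
\]
Since $\sum_iI_i\leq L+1$, at most $k/4$ variables have $I_i>\rho^2$. Call $i$ \emph{free} if $I_i\leq\rho^2$ and $i$ lies neither in $J$ nor in the support of an active index. At least $k/2$ variables are free.

For a free variable $i$ define $g_i:\Omega\to(\R^D)^{\cA}$ by
\[
g_i(b)=\Big(\sum_{e=1}^{q-1}\wH(\beta+e\mathbf1_i)\,\chi_e(b)\Big)_{\beta\in\cA},
\]
where $\mathbf1_i$ is the $i$th unit vector. The mean-zero functions $\Omega\to(\R^D)^{\cA}$, with the $L^2(\mu)$ norm, form a Euclidean space of dimension at most $\ell$. Each $g_i$ lies in its ball of radius $\rho$. That ball contains a $(\rho/B)$-net of size at most $(3B)^\ell$. Hence there are a mean-zero function $g$ and a set $U$ of free variables such that
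\[
|U|\geq\frac k{2(3B)^\ell},\qquad\|g\|_2\leq\rho,\qquad\|g_i-g\|_2\leq\rho/B\quad\text{for all }i\in U.
\]
In particular $\|g(b)\|\leq\rho/\sqrt p$ for every $b$. Since $3B\leq B^{3/2}$, the ratio $\alpha=N/|U|$ satisfies $\alpha^2\leq4B^{3\ell}/M^2\leq4\kappa<1$.

Choose $T\subseteq U$ of size $N$ uniformly at random. Apply the substitution of Lemma \ref{lem:blocs} on $T$, and keep all other variables. This defines $\varphi$. It has $k-N+r\leq k-N/2\leq(1-\frac1{8M})k$ blocs.

Given $T$, the image under $\varphi$ of a random assignment has distribution $\nu\otimes\mu^{V\setminus T}$. So (ii) and (iii) follow from parts (b) and (c) of Lemma \ref{lem:blocs}. It remains to prove (i).

\medskip\noindent{\bf Step 2: the coefficients as functions on $\Omega^T$.}
Let $\cB$ be the set of indices of degree at most $L$ that are supported in $V\setminus T$. It contains $\cA$. Define $\Phi:\Omega^T\to(\R^D)^{\cB}$ by
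\[
\Phi(x)_\beta=\E_{y\sim\mu^{V\setminus T}}[H(x,y)\chi_\beta(y)].
\]
By Parseval $\|\Phi(x)\|\leq1$ for every $x$. The mean of $\Phi$ is $\overline\Phi=(\wH(\beta))_{\beta\in\cB}$. Split the rest of its expansion into the part of degree one and the part of higher degree:
\[
\Phi(x)-\overline\Phi=\sum_{i\in T}\Lambda_i(x_i)+\Theta(x).
\]
Then $\E\|\Lambda_i\|^2\leq I_i\leq\rho^2$, and the $\cA$-components of $\Lambda_i$ form $g_i$.

Put $w=\E_{\mu^T}\|\Theta\|^2$. This is the sum of $\|\wH(\beta)\|^2$ over the indices whose support $S$ satisfies $|S\setminus T|\leq L$ and $|S\cap T|\geq2$. For each $S$, fix in advance a subset $S'$ of size $\min(|S|,L+2)$. The two conditions imply $|S'\cap T|\geq2$, which has probability at most $\binom{L+2}2\alpha^2$. Consequently
\begin{equation}\label{eq:w}
\E_T w=O(\kappa).
\end{equation}

In Steps 3 and 4 we fix $T$, and write $\varphi(u)\in\Omega^T$ for the values that $u\in\Omega^r$ gives to $T$. The coefficient of $H^\varphi$ at an index $(\gamma,\beta)$, with $\gamma$ an index on the $r$ new variables and $\beta\in\cB$, is
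\begin{equation}\label{eq:new}
\E_u\big[\Phi(\varphi(u))_\beta\,\chi_\gamma(u)\big].
\end{equation}
Every index of $H^\varphi$ of degree at most $L$ has this form. Write $\Psi(H^\varphi)=\Psi_1+\Psi_2$, where $\Psi_1$ is the contribution of the indices $(0,\beta)$ with $\beta\in\cA$.

\medskip\noindent{\bf Step 3: the active coefficients.}
Let $\Phi_\cA$ denote the $\cA$-components of $\Phi$. The active coefficients change by the vector
\[
\Delta=\E_u\Phi_\cA(\varphi(u))-\overline\Phi_\cA .
\]
The function $\psi$ is the squared distance to the ball of radius $\tau$. If $z'$ is the point of that ball nearest to $z$, then
\[
\psi(z+v)\leq\|z+v-z'\|^2=\psi(z)+2\langle z-z',v\rangle+\|v\|^2 .
\]
We sum this over $\cA$ and average over $\varphi$. Since $\Psi(H)\leq1$, Cauchy--Schwarz gives
\begin{equation}\label{eq:active}
\E_\varphi\Psi_1\leq\Psi(H)+2\|\E_\varphi\Delta\|+\E_\varphi\|\Delta\|^2 .
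\end{equation}
By Lemma \ref{lem:blocs}(b), $\|\E_\varphi\Delta\|\leq2\,\mathrm{TV}(\nu,\mu^T)\leq4/R\leq4\kappa$.

For the last term of \eqref{eq:active}, define $\Xi$ by
\[
\Phi_\cA(x)-\overline\Phi_\cA=\sum_{i\in T}g(x_i)+\Xi(x).
\]
Since $g$ has mean zero, the blocs contribute nothing to $\E_u\sum_ig(\varphi(u)_i)$. Hence, by Lemma \ref{lem:blocs}(a),
\begin{equation}\label{eq:const}
\Big\|\E_u\sum_{i\in T}g(\varphi(u)_i)\Big\|^2
=\Big\|\sum_b\big(c_b-(N-rs)\mu(b)\big)g(b)\Big\|^2
=O(s^2\rho^2)=O\Big(\frac1{rM}\Big)=O(\kappa).
\end{equation}
By orthogonality,
\[
\E_{\mu^T}\|\Xi\|^2\leq\sum_{i\in T}\|g_i-g\|_2^2+w\leq N\rho^2/B^2+w=O(\kappa)+w .
\]
On the support of $\nu$, the number of occurrences of each letter $b$ is within $(q+r)s$ of $N\mu(b)$. There we have $\|\sum_ig(x_i)\|^2=O(r^2s^2\rho^2)=O(r)$, and so $\|\Xi(x)\|^2=O(r)$. Lemma \ref{lem:blocs}(b) now gives
\[
\E_\nu\|\Xi\|^2\leq2\E_{\mu^T}\|\Xi\|^2+O(re^{-R})=O(\kappa+w),
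\]
since $re^{-R}=R^6e^{-R}=O(1/R)$. By Jensen's inequality $\E_\varphi\|\E_u\Xi(\varphi(u))\|^2\leq\E_\nu\|\Xi\|^2$. Together with \eqref{eq:const} this shows that $\E_\varphi\|\Delta\|^2=O(\kappa+w)$. Therefore
\begin{equation}\label{eq:psi1}
\E_\varphi\Psi_1\leq\Psi(H)+O(\kappa+w).
\end{equation}

\medskip\noindent{\bf Step 4: the other coefficients.}
Put $Y=\E_u\|\Phi(\varphi(u))-\overline\Phi\|^2$. By \eqref{eq:new}, the coefficient at $(\gamma,\beta)$ is within $\sqrt Y$ of $\wH(\beta)$ if $\gamma=0$, and within $\sqrt Y$ of $0$ otherwise. For the indices counted in $\Psi_2$, these reference values have norm at most $\tau/2$. Hence $\Psi_2=0$ when $Y\leq\tau^2/4$. In every case $\Psi_2\leq1$, because $H^\varphi$ is bounded.

Let $E=\{x\in\Omega^T:\|\Phi(x)-\overline\Phi\|>\tau/4\}$. Then $Y\leq\tau^2/16+4\Pr_u[\varphi(u)\in E]$. So $Y>\tau^2/4$ forces $\Pr_u[\varphi(u)\in E]>3\tau^2/64$. By Markov's inequality,
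\[
\E_\varphi\Psi_2\leq22\tau^{-2}\nu(E)\leq22\tau^{-2}\big(\mu^T(E)+2/R\big).
\]
Under $\mu^T$ the vectors $\Lambda_i(x_i)$ are independent, have mean zero, and satisfy $\|\Lambda_i\|^2\leq\rho^2/p$. Expanding the fourth power gives
\[
\E\Big\|\sum_i\Lambda_i\Big\|^4\leq\sum_i\E\|\Lambda_i\|^4+3\Big(\sum_i\E\|\Lambda_i\|^2\Big)^2
=O\big((N\rho^2)^2\big)=O(M^{-2})=O(\kappa).
\]
On $E$, one of $\sum_i\Lambda_i$ and $\Theta$ has norm above $\tau/8$. Thus $\mu^T(E)=O(\tau^{-4}\kappa+\tau^{-2}w)$, and
\begin{equation}\label{eq:psi2}
\E_\varphi\Psi_2=O\big(\tau^{-6}(\kappa+w)\big).
\end{equation}

Finally, add \eqref{eq:psi1} and \eqref{eq:psi2}, and average over $T$ using \eqref{eq:w}. This gives
\[
\E\Psi(H^\varphi)\leq\Psi(H)+\frac{O(\tau^{-6})}{B^2M}\leq\Psi(H)+\frac1{BM},
\]
because $B\geq C_0\tau^{-8}$.
\end{proof}

\subsection{Lemma \ref{lem:blocs}}
\begin{proof}
Write $\Omega=\{1,\dots,q\}$ and $\mu_b=\mu(b)$. Implied constants depend only on $\mu$.

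Choose $e_1,\dots,e_{q-1}$ independently and uniformly from $\{0,\dots,s-1\}$, and put
\[
c_b=\lfloor(N-rs)\mu_b\rfloor+e_b\quad(b<q),\qquad c_q=N-rs-\sum_{b<q}c_b .
\]
Then (a) holds. All the $c_b$ are non-negative when $R$ is large, since $N-rs\geq rs$. Partition $T$ uniformly at random into $r$ blocs of size $s$ and sets of sizes $c_1,\dots,c_q$. Fix the variables in the set of size $c_b$ to the letter $b$.

Let $y_b$ be the number of occurrences of $b$ in $u$. The count vector of $\varphi(u)$ is $z=c+sy$. It determines both $(e_1,\dots,e_{q-1})$ and $y$, by division with remainder. Given $z$, the string $\varphi(u)$ is uniform among the strings with that count vector, and the same is true under $\mu^T$. Let $m_t$ be the multinomial distribution with $t$ trials and probabilities $\mu$. For $x$ in the support of $\nu$ we obtain
\begin{equation}\label{eq:ratio}
\frac{\nu(x)}{\mu^T(x)}=\frac{s^{-(q-1)}\,m_r(y)}{m_N(z)} .
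\end{equation}

We use the following local limit estimate. Suppose that a count vector $v$ with total $t$ has the form $v_b=t\mu_b+\sqrt t\,\xi_b$, where $|\xi|=\max_b|\xi_b|\leq p\sqrt t/2$. Then
\begin{equation}\label{eq:llt}
m_t(v)=\frac{(2\pi t)^{-(q-1)/2}}{\sqrt{\prod_b\mu_b}}
\exp\Big(-\frac12\sum_b\frac{\xi_b^2}{\mu_b}+O\Big(\frac{1+|\xi|^3}{\sqrt t}\Big)\Big).
\end{equation}
To see this, write $v_b=t\mu_b(1+\theta_b)$, so that $|\theta_b|\leq\frac12$ and $\sum_b\mu_b\theta_b=0$. Stirling's formula gives
\[
m_t(v)=\frac{\sqrt{2\pi t}}{\prod_b\sqrt{2\pi v_b}}\exp\Big(-t\sum_b\mu_b(1+\theta_b)\ln(1+\theta_b)+O(1/t)\Big),
\]
and \eqref{eq:llt} follows from $(1+\theta)\ln(1+\theta)=\theta+\theta^2/2+O(|\theta|^3)$.

Now write $y=r\mu+\sqrt r\,\xi$ and $z=N\mu+\sqrt N\,\xi'$. Since $\sqrt N=s\sqrt r$, part (a) gives
\[
|\xi'-\xi|\leq q/\sqrt r .
\]
We always have $|\xi|\leq\sqrt r$. For large $R$ it follows that $|\xi'|\leq2\sqrt r\leq p\sqrt N/2$, so \eqref{eq:llt} always applies to $z$.

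Suppose that $|\xi|\leq r^{1/10}$. Then \eqref{eq:llt} applies to $y$ as well. The prefactors cancel in \eqref{eq:ratio}, because $s^{-(q-1)}r^{-(q-1)/2}=N^{-(q-1)/2}$. The exponents differ by $O(r^{-1/5})=O(R^{-6/5})$. So the ratio is at most $1+1/R$ for large $R$. By Hoeffding's inequality, the remaining case $|\xi|>r^{1/10}$ has probability at most $2q\exp(-2r^{1/5})\leq e^{-R}$. This proves the first claim of (b). The second follows, since $\nu(A)-\mu^T(A)\leq1/R+e^{-R}\leq2/R$ for every set $A$.

For (c), the bound $|\xi'|\leq2\sqrt r$ and \eqref{eq:llt} give $m_N(z)\geq N^{-(q-1)/2}e^{-O(r)}$. Since $m_r(y)\leq1$, the ratio \eqref{eq:ratio} is at most $r^{(q-1)/2}e^{O(r)}$. This is at most $e^{R^7}$ for large $R$.
\end{proof}

\section{Proofs -- The Abstention Agenda}
\subsection{Theorem \ref{thm:abstain}}
\begin{proof}
Let $f(y)$ be the first entry of $y$ that is not $*$, and put $f(*,\dots,*)=*$. Then $f(\bar y)=\overline{f(y)}$ for every $y$, so the first two decisions of $F$ are always negations of each other. Except with probability at most $4\cdot2^{-n}$, none of $X^1,X^3,X^4,X^5$ consists only of abstentions. In that case no decision equals $*$, and the outcome is admissible. Thus $F$ is $2^{2-n}$-consistent. Its first decision equals $*$ with probability $2^{-n}$.

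Let $G$ be exact with $g^1=g^2$. Let $h^j(y)\in\mathbb F_2$ indicate whether $g^j(y)=*$. The \emph{pattern} of $y\in\Sigma^n$ is the vector in $\mathbb F_2^n$ that marks its abstentions. Fix a string $y_v$ with pattern $v$ for each $v\in\mathbb F_2^n$.

For all $v,w$ and every $y$ with pattern $v+w$, the columns $y,\bar y,y_v,y_w,y_0$ form a profile. Consistency gives
\[
h^1(y)=h^3(y_v)+h^4(y_w)+h^5(y_0).
\]
Hence $h^1$ depends only on the pattern of its argument. As a function on $\mathbb F_2^n$, it satisfies $h^1(v+w)+h^1(v)+h^1(w)+h^1(0)=0$, so it is affine.

On the profile in which everybody abstains on every issue, consistency and $g^1=g^2$ force $g^1(*,\dots,*)$ to be its own negation. So it equals $*$, and $h^1$ is not identically zero. A non-zero affine function on $\mathbb F_2^n$ equals $1$ on at least half of the points, and the pattern of $X^1$ is uniform. The first decision of $G$ therefore equals $*$ with probability at least $\frac12$, and $d_0(F,G)\geq\frac12-2^{-n}$.
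\end{proof}

\end{document}
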